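\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}

\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Tail measures and extremes of time series\\ with prescribed dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

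\begin{document}
\maketitle

\begin{abstract}
Dombry, Hashorva and Soulier proved that every shift-invariant tail measure is the tail measure of some stationary time series. We show that the dynamical system which drives the series can be prescribed as well. An automorphism $T$ of an atomless standard probability space realizes every tail measure by a series $f\circ T^h$ if and only if no positive power of $T$ is the identity, and any compatible marginal distribution can then be imposed. For every action of a countable amenable group on such a space, we determine exactly which tail measures occur. If the action is free, it even reproduces the exceedances of an arbitrary stationary field, asymptotically in total variation, on windows which grow at any given rate with the threshold. Finally, all tail measures on a countably infinite group have ergodic realizations if and only if the group does not have property (T), and mixing realizations if and only if it has the Haagerup property.
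\end{abstract}

\section{Introduction}

The behaviour of a stationary regularly varying time series around a large value is described by its spectral tail process \citep{BS}, or equivalently by its tail measure \citep{OS}. \cite{DHS} showed that the processes which satisfy the time change formula correspond one to one to the shift-invariant tail measures (their Theorem~2.9), and that each of these measures belongs to a stationary time series (their Theorem~3.7). See \cite{Ja} and \cite{PS} for the finite dimensional case. The theory has since been extended to continuous time and more general index sets by \cite{So}, \cite{BHS} and \cite{La}. Recently \cite{Ha} obtained stationary realizations of multihomogeneous tail measures on $\R^m$ and on countable abelian groups.

These realization theorems build a probability space to suit the tail measure, and leave no choice of dynamics. For instance, the norm of the series of \cite{DHS} is max-stable, so the tail measure decides whether it is ergodic or mixing \citep{DK}. We ask what happens when the dynamics is given. Let $T$ be a measure preserving transformation, such as an irrational rotation or the shift of a given stationary sequence. Which tail measures belong to a series of the form $X_h=f\circ T^h$? Can one also prescribe the features of the extremes which the tail measure does not determine, such as the extremal index or the limit of the point process of exceedances?

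We answer both questions, for time series and for fields indexed by any countable amenable group. Section~\ref{sec:tail} contains two tools which concern tail measures only. The first approximates a tail measure by clusters with prescribed symmetries. The second glues a convergent sequence of tail measures into one invariant measure, by cutting the range of the norm at random levels.

The main results are in Section~\ref{sec:fields}. Theorem~\ref{thm:main} states that a system realizes a tail measure if and only if the spectral tail process is almost surely invariant under some subgroup in the support of the law of the stabilizers of the system. Moreover, $f$ can be obtained by rearranging any function with a compatible distribution on a set of small probability. For time series, the only obstruction is that a power of $T$ be the identity (Corollary~\ref{cor:Z}). Theorem~\ref{thm:tv} answers the second question. A free system reproduces the exceedances of any stationary field, with the same marginal distribution and with a vanishing relative error in total variation, and no other system does so. Theorem~\ref{thm:groups} shows that amenability cannot be removed from these results. It also determines the tail measures which have an ergodic realization on an arbitrary countable group, and the groups on which they all have a mixing one.

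The use of Rokhlin towers to produce a prescribed limit law on an arbitrary aperiodic system goes back at least to \cite{BD}. See \cite{AW} and \cite{KV} for partial sums, and \cite{Lac} and \cite{KL} for return and hitting times along a sequence of small sets. \cite{Fr} studies the approximation of infinite measure preserving actions by small sets of a given system, one scale at a time, and stabilizers play a role similar to ours in the classification of hyperfinite actions by \cite{El}. The additional difficulty here is that one function must give the right joint law of the exceedances at all large thresholds, including those at which the construction passes from one tower to the next. The random cuts are designed for this purpose.

\section{Tail measures on a countable group}\label{sec:tail}

\subsection{Framework}

The state space is that of \citet[Section~3.3]{DHS}. Thus $(\sE,d)$ is a complete separable metric space with a distinguished point $0$, and we write $\|y\|=d(0,y)$. It is equipped with a continuous multiplication $[0,\infty)\times\sE\to\sE$ such that $1y=y$, $s(ty)=(st)y$ and $\|sy\|=s\|y\|$. We assume that $\sE\ne\{0\}$ and fix $v\in\sE$ with $\|v\|=1$. We also fix $\alpha>0$ and put $\rho(\rd r)=\alpha r^{-\alpha-1}\rd r$ on $(0,\infty)$.

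Let $G$ be a countably infinite group with identity $e$. The space $\sF=\sE^G$ has the product topology, and the shifts are defined by $(S_gx)_h=x_{gh}$, so that $S_hS_g=S_{gh}$. Time series correspond to $G=\Z$. A function on $\sF$ is \emph{local} if it depends on finitely many coordinates, and $x_K$ is the restriction of $x$ to $K\subset G$. For an interval $I\subset(0,\infty)$, the truncation $x^I$ is obtained by replacing with $0$ every coordinate whose norm is not in $I$. We write $x^{>u}$ for $x^{(u,\infty)}$ and use the same notation in $\sE$.

The group $G$ is \emph{amenable} if, for every finite $K\subset G$, the sum $\sum_{s\in K}\sum_{g\in G}|w(g)-w(gs)|$ can be made arbitrarily small by the choice of a finitely supported probability $w$ on $G$. All abelian groups are amenable.

\begin{definition}
A tail measure is a Borel measure $\nu$ on $\sF$, invariant under all the shifts, such that $\nu(\{0\})=0$, $\nu(\|x_e\|>1)=1$ and $\nu(uA)=u^{-\alpha}\nu(A)$ for all $u>0$ and Borel sets $A$. Its spectral tail process $\Theta$ has the law of $x/\|x_e\|$ under the restriction of $\nu$ to $\{\|x_e\|>1\}$.
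\end{definition}

Note that we include shift invariance in the definition. By homogeneity, if $\phi\ge0$ is measurable and vanishes on $\{x_e=0\}$, then
\begin{equation}\label{eq:polar}
\nu(\phi)=\int_0^\infty \E[\phi(r\Theta)]\,\rho(\rd r)\;.
\end{equation}
Let $\cC$ be the set of bounded continuous local functions which vanish on $\{\|x_e\|\le r\}$ for some $r>0$.

\begin{definition}
A stationary field $X=(X_g)_{g\in G}$ is regularly varying with tail measure $\nu$, or realizes $\nu$, if $V(u)=\pr(\|X_e\|>u)$ is positive for all $u$ and
\begin{equation}\label{eq:rv}
\lim_{u\to\infty}\frac{\E[\phi(X/u)]}{V(u)}=\nu(\phi)\;,\qquad \phi\in\cC\;.
\end{equation}
\end{definition}

Since $\nu(\|x_e\|=r)=0$, this means that for each $r>0$ the finite measures $\pr(X/u\in\cdot\,,\|X_e\|>ru)/V(u)$ converge weakly to the restriction of $\nu$ to $\{\|x_e\|>r\}$. In particular $V$ is regularly varying with index $-\alpha$. It suffices to check \eqref{eq:rv} with any positive function in place of $V$, because that function is then asymptotically equivalent to $V$. For $G=\Z$ this is the usual definition; see \citet[Lemma~3.5]{DHS}.

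\subsection{Approximation by clusters}

Let $\Sigma$ be a nonempty set of subgroups of $G$ which is invariant under conjugation and closed in $\{0,1\}^G$. Define
\[
\sF_\Sigma=\{x\in\sF:\ \text{there is $H\in\Sigma$ such that $S_hx=x$ for all $h\in H$}\}\;.
\]
This set is stable under shifts, scalar multiplication and truncation. It is also closed. Indeed, if $x_n\to x$ and $x_n$ is fixed by $H_n\in\Sigma$, we may assume by compactness that $H_n\to H\in\Sigma$. Each $h\in H$ belongs to $H_n$ for large $n$, and therefore fixes $x$.

A \emph{$\Sigma$-cluster} is a pair $(H,q)$, where $H\in\Sigma$ and $q\in\sF$ is constant on each coset $Hg$, is nonzero on finitely many cosets, and satisfies $\sum_{Hg}\|q_g\|^\alpha=1$. Here and below, $\sum_{Hg}$ has one term for each coset. Since right multiplication permutes the cosets,
\[
\nu_{H,q}=\sum_{Hg}\int_0^\infty\delta_{rS_gq}\,\rho(\rd r)
\]
is a tail measure. For $H=\{e\}$, this is a moving shift representation in the sense of \cite{DHS}.

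\begin{proposition}\label{prop:approx}
Let $G$ be amenable and let $\nu$ be a tail measure such that $\pr(\Theta\in\sF_\Sigma)=1$. There are finite convex combinations $\nu_k$ of measures $\nu_{H,q}$, associated with $\Sigma$-clusters, whose spectral tail processes converge in distribution to $\Theta$.
\end{proposition}

\begin{proof}
For a function $\Phi$ on $\sF$, put $\hat\Phi(x)=\|x_e\|^\alpha\Phi(x/\|x_e\|)$, with $\hat\Phi(x)=0$ if $x_e=0$. The expectation of $\Phi$ under the spectral tail process of $\nu_{H,q}$ is $\sum_{Hg}\hat\Phi(S_gq)$. The law of the spectral tail process is an affine function of the tail measure. The weak topology on laws on $\sF$ is metrizable and generated by the bounded continuous local functions. By the Hahn--Banach theorem, it is therefore enough to prove that $\E[\Phi(\Theta)]\ge0$ for every continuous local $\Phi$ such that $|\Phi|\le1$ and
\begin{equation}\label{eq:positive}
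\sum_{Hg}\hat\Phi(S_gq)\ge0\quad\text{for every $\Sigma$-cluster $(H,q)$}\;.
\end{equation}
Let $\Phi$ depend on the coordinates in a finite set $K\ni e$. Fix $L>1$ and a finitely supported probability $w$ on $G$.

Consider $z\in\sF$, fixed by $H\in\Sigma$, with $\|z_g\|\le L$ for all $g$. We use the level set argument of \cite{Na}. Put $\bar w(g)=\sum_{h\in H}w(hg)$ and $z^t_g=\ind{\bar w(g)>t}z_g$ for $t>0$. Then $z^t$ is zero or a multiple of a cluster, so $\sum_{Hg}\hat\Phi(S_gz^t)\ge0$ by \eqref{eq:positive}. Moreover,
\[
\hat\Phi(S_gz^t)\le\hat\Phi(S_gz)\ind{t<\bar w(g)}+2L^\alpha\ind{z_g\ne0}\sum_{s\in K}\ind{\bar w(gs)\le t<\bar w(g)}\;.
\]
Sum over the cosets and integrate over $t$. Since $|\bar w(g)-\bar w(gs)|\le\sum_{h\in H}|w(hg)-w(hgs)|$, we get
\[
0\le\sum_{g\in G}w(g)\hat\Phi(S_gz)+2L^\alpha\sum_{s\in K}\sum_{g\in G}\ind{z_g\ne0}\,|w(g)-w(gs)|\;.
\]
This inequality no longer involves $H$. By \eqref{eq:polar} and shift invariance, $\nu$ is concentrated on $\sF_\Sigma$. We may thus take $z=x^{(1,L]}$ and integrate with respect to $\nu$. As $\nu(\|x_g\|>1)=1$, this gives
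\[
0\le\int\hat\Phi(x^{(1,L]})\,\nu(\rd x)+2L^\alpha\sum_{s\in K}\sum_{g\in G}|w(g)-w(gs)|\;.
\]
By amenability, the integral is nonnegative. By \eqref{eq:polar} and the substitution $r=L^t$, it equals
\[
\alpha\log L\int_0^1\E\big[\Phi\big(\Theta^{(L^{-t},L^{1-t}]}\big)\big]\rd t\;.
\]
Dividing by $\alpha\log L$ and letting $L\to\infty$, we obtain $\E[\Phi(\Theta)]\ge0$ by dominated convergence.
\end{proof}

\subsection{Gluing a sequence of tail measures}

Let $\nu_k$, $k\ge1$, be tail measures with spectral tail processes $\Theta^{(k)}$. Let $a_1\ge1$ and $a_{k+1}\ge2a_k$, and let $U$ be uniform on $[1,2]$. Define
\begin{equation}\label{eq:mu}
I_k=\big(\exp(Ua_k),\exp(Ua_{k+1})\big]\;,\qquad
\mu_k(A)=\E\big[\nu_k\{x:x^{I_k}\in A\setminus\{0\}\}\big]\;,\qquad \mu=\sum_{k\ge1}\mu_k\;.
\end{equation}
These measures are shift-invariant. On $(0,\infty)$, the image of $\mu$ under $x\mapsto\|x_e\|$ is bounded by $\ind{r>1}\rho(\rd r)$. In particular it has no atom, and $\mu(x_e\ne0)\le1$.

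\begin{lemma}\label{lem:glue}
Assume that $\Theta^{(k)}$ converges in distribution to the spectral tail process $\Theta$ of a tail measure $\nu$. There are fields $\Theta^{[t]}$, $t>0$, with $\|\Theta^{[t]}_e\|\le1$, which converge in distribution to $\Theta$ as $t\to\infty$ and satisfy
\begin{equation}\label{eq:glue}
u^\alpha\int\phi(x/u)\,\mu(\rd x)=\int_0^\infty\E[\phi(r\Theta^{[ur]})]\,\rho(\rd r)
\end{equation}
for all $u>0$ and all measurable $\phi\ge0$ which vanish on $\{x_e=0\}$. For $\phi\in\cC$, the left hand side converges to $\nu(\phi)$ as $u\to\infty$.
\end{lemma}

\begin{proof}
By Skorokhod's representation theorem, we may assume that $\Theta^{(k)}\to\Theta$ almost surely and that these fields are independent of $U$. If $t\in I_k$, put $k(t)=k$ and $\Theta^{[t]}=(\Theta^{(k)})^{I_k/t}$. If $t$ lies in none of these intervals, put $\Theta^{[t]}=0$; this cannot happen for $t>\exp(2a_1)$. Applying \eqref{eq:polar} to each $\nu_k$ and replacing $r$ by $ur$ gives \eqref{eq:glue}.

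Since $\log t\le2a_{k(t)+1}$, we have $k(t)\to\infty$. The density of $Ua_k$ at $y$ is at most $2/y$, and its supports $[a_k,2a_k]$ have disjoint interiors. Hence, for fixed $c>0$ and large $t$,
\[
\pr\big(|Ua_k-\log t|\le c\text{ for some }k\big)\le\frac{4c}{\log t-c}\;.
\]
So the endpoints of $I_{k(t)}/t$ tend in probability to $0$ and $\infty$. On $\{\Theta_g\ne0\}$, the probability that the coordinate $g$ is removed by the truncation therefore tends to zero. On $\{\Theta_g=0\}$ we have $\|\Theta_g^{[t]}\|\le\|\Theta_g^{(k(t))}\|\to0$. Thus $\Theta^{[t]}\to\Theta$ in probability. The last assertion follows from \eqref{eq:polar} by dominated convergence, since the integrand in \eqref{eq:glue} is bounded and vanishes for small $r$.
\end{proof}

\section{Regularly varying fields on a given system}\label{sec:fields}

A \emph{system} is an atomless standard probability space $(\Omega,\mathcal A,\pr)$ with measure preserving bijections $T_g$, $g\in G$, such that $T_hT_g=T_{gh}$. Ergodicity is not assumed. An \emph{observable} is a measurable map $f:\Omega\to\sE$. It generates the stationary field $X_g=f\circ T_g$. Maps are considered up to null sets, and we often use two properties of such spaces. Two sets of equal probability are related by a measure preserving bijection. Any measure of total mass $\pr(D)$ on a standard Borel space is an image of the restriction of $\pr$ to $D$.

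The stabilizer of $\omega$ is the subgroup $\St(\omega)=\{h:T_h\omega=\omega\}$. The system is \emph{free}, or \emph{aperiodic} if $G=\Z$, when $\St=\{e\}$ almost surely. From now on, $\Sigma$ is the support of the law of $\St$ in $\{0,1\}^G$. In other words,
\[
H\in\Sigma\quad\Longleftrightarrow\quad\pr(\St\cap K=H\cap K)>0\ \text{ for every finite }K\subset G\;.
\]
It is a closed set of subgroups, invariant under conjugation because $\St(T_g\omega)=g^{-1}\St(\omega)g$.

\subsection{The tail measures of a system}

\begin{definition}
A system carries the tail measure $\nu$ if some observable generates a field which realizes $\nu$. An observable $f_0$ is compatible with $\nu$ if $\pr(\|f_0\|>u)>0$ for all $u$ and
\[
\lim_{u\to\infty}\frac{\E[\phi(f_0/u)]}{\pr(\|f_0\|>u)}=\int\phi(x_e)\,\nu(\rd x)
\]
for every bounded continuous $\phi:\sE\to\R$ which vanishes near $0$.
\end{definition}

Compatibility depends only on the law of $f_0$, and the marginal law of any realization of $\nu$ satisfies it. Compatible observables always exist: take the law of $x_e$ under the restriction of $\nu$ to $\{\|x_e\|>1\}$. As this law has no atom, $f_0$ can even be chosen injective.

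\begin{theorem}\label{thm:main}
Let $G$ be amenable. For every system and every tail measure $\nu$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item The system carries $\nu$.
\item Almost surely, $\Theta$ is invariant under some subgroup in $\Sigma$, that is, $\pr(\Theta\in\sF_\Sigma)=1$.
\item For every compatible observable $f_0$ and every $\epsilon>0$, there is a measure preserving bijection $\sigma$ of $\Omega$ such that $\pr(\sigma\omega\ne\omega)<\epsilon$ and the field generated by $f_0\circ\sigma$ realizes $\nu$.
\end{enumerate}
In particular, the system carries all tail measures if and only if $\{e\}\in\Sigma$.
\end{theorem}

In (iii) the marginal law is exactly that of $f_0$. If $f_0$ is injective, the realization is isomorphic to the given system, and so has the same entropy and spectrum.

\begin{proof}
The implication (iii)~$\Rightarrow$~(i) is clear, and (i)~$\Rightarrow$~(iii) is Proposition~\ref{prop:marginal}.

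(i)~$\Rightarrow$~(ii). The configuration $X(\omega)$ is fixed by $\St(\omega)$, which belongs to $\Sigma$ almost surely. So $X/u$ lies in the closed cone $\sF_\Sigma$, and (ii) follows from the portmanteau theorem.

(ii)~$\Rightarrow$~(i). Write the measures of Proposition~\ref{prop:approx} as $\nu_k=\sum_{j\in N_k}c_j\nu_{H_j,q_j}$, where the finite sets $N_k$ form a partition of the positive integers. Let $G_k$ be finite sets which contain $e$ and increase to $G$. For $j\in N_k$, let $R_j$ contain one representative of each coset $H_jg$ on which $q_j$ is nonzero, and put $K_j=R_jG_k$. Lemma~\ref{lem:towers} provides sets $D_j$ of positive probability such that $T_g=T_{g'}$ on $D_j$ when $g,g'\in K_j$ lie in the same coset of $H_j$, and such that the sets $T_gD_j$, $j\ge1$, $g\in K_j$, are otherwise pairwise disjoint.

Now choose the numbers $a_k$ in \eqref{eq:mu} so large that $\exp(-\alpha a_k)\le\pr(D_j)$ for all $j\in N_k$. For such $j$, define
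\[
\lambda_j(A)=c_j\,\E\int_0^\infty\ind{(rq_j)^{I_k}\in A\setminus\{0\}}\,\rho(\rd r)\;.
\]
The coordinates of $q_j$ have norm at most $1$, so the mass of $\lambda_j$ is at most $\exp(-\alpha a_k)$. Hence there is a map $\zeta_j:D_j\to\sF$ under which the image of $\pr$ is $\lambda_j$ plus a mass at $0$. Its values are constant on the cosets of $H_j$ and vanish wherever $q_j$ does. We can therefore define an observable by
\[
f(T_g\omega)=\zeta_j(\omega)_g\;,\qquad j\ge1,\ \omega\in D_j,\ g\in K_j\;,
\]
and $f=0$ elsewhere. Let $X$ be the field it generates. The set $\{f\ne0\}$ is contained in the disjoint union of the sets $T_gD_j$, $j\ge1$, $g\in R_j$. For $j\in N_k$, $g\in R_j$ and $\omega\in D_j$, the configurations $X(T_g\omega)$ and $S_g\zeta_j(\omega)$ agree on $G_k$.

Let $\phi\in\cC$ depend on the coordinates in $G_m$ and vanish on $\{\|x_e\|\le r\}$. If $ru>\exp(2a_m)$, the indices $j\in N_k$ with $k<m$ contribute to none of the following expressions, and so
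\[
\E[\phi(X/u)]=\sum_{j\ge1}\sum_{g\in R_j}\int\phi(S_gx/u)\,\lambda_j(\rd x)=\int\phi(x/u)\,\mu(\rd x)\;.
\]
By Lemma~\ref{lem:glue}, $u^\alpha\E[\phi(X/u)]\to\nu(\phi)$. This proves (i).

Finally, if $\{e\}\in\Sigma$ then $\sF_\Sigma=\sF$. Conversely, the spectral tail process which equals $v$ at $e$ and $0$ elsewhere is fixed by no subgroup other than $\{e\}$.
\end{proof}

\begin{corollary}\label{cor:Z}
Let $T$ be an automorphism of an atomless standard probability space. Let $\Theta=(\Theta_h)_{h\in\Z}$ satisfy $\|\Theta_0\|=1$ and the time change formula with index $\alpha$.
\begin{enumerate}[(i)]
\item If no positive power of $T$ is almost surely the identity, then $\Theta$ is the spectral tail process of a regularly varying series $(f\circ T^h)_{h\in\Z}$.
\item Otherwise, let $N$ be the finite set of least periods which have positive probability. Such a series exists if and only if, almost surely, $\Theta$ is $n$-periodic for some $n\in N$.
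\end{enumerate}
Whenever the series exists, $f$ can be given any compatible distribution.
\end{corollary}

\begin{proof}
By \citet[Theorem~2.9]{DHS}, the assumptions on $\Theta$ say precisely that it is the spectral tail process of a tail measure. For $n\ge1$, we have $n\Z\in\Sigma$ if and only if the least period equals $n$ with positive probability. We have $\{0\}\in\Sigma$ if and only if the least period, which may be infinite, is not essentially bounded. This is the assumption in (i). Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Reproducing the extremes of a stationary field}

The tail measure describes the exceedances in a fixed window. On a free system we can prescribe them in growing windows too, and regular variation is not needed. We write $\dtv(\xi,\xi')=\sup_A|\pr(\xi\in A)-\pr(\xi'\in A)|$ for the total variation distance between the laws of $\xi$ and $\xi'$.

\begin{theorem}\label{thm:tv}
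Consider a free system of an amenable group $G$. Let $Y$ be any stationary $\sE$-valued field such that $V(u)=\pr(\|Y_e\|>u)>0$ for all $u$. Let $K(u)$, $u>0$, be any nondecreasing family of finite subsets of $G$ which contain $e$. There is an observable $f$, with the same law as $Y_e$, whose field $X$ satisfies
\begin{equation}\label{eq:tv}
\lim_{u\to\infty}\ \max_{\emptyset\ne K\subset K(u)}\ \frac{\dtv\big(X_K^{>u},Y_K^{>u}\big)}{\pr(\max_{g\in K}\|Y_g\|>u)}=0\;.
\end{equation}
Given $\epsilon\in(0,1)$ and an observable $f_0$ with the law of $Y_e$, one can also require that $\pr(f\ne f_0)<\epsilon$. Conversely, if the system is not free, there are $Y$ and $K(\cdot)$ for which no observable satisfies \eqref{eq:tv}.
\end{theorem}

\begin{proof}
We use a different approximate copy of $Y$ in each of a sequence of ranges of the norm. The boundaries between these ranges are random and nearly constant on large windows, so a given threshold is unlikely to be close to one of them.

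\emph{Cuts and copies.} Choose $0<u_0<u_1<\cdots$ tending to infinity such that
\begin{equation}\label{eq:levels}
V(u_0)<\epsilon/4\;,\qquad |K(u_j)|\,V(u_{j+1})\le V(u_j)/(j+2)\;,\quad j\ge0\;.
\end{equation}
In particular $V(u_{j+1})\le V(u_j)/2$. For $k\ge1$, put $K_k=K(u_{(k+1)^2})$ and $\eta_k=V(u_{(k+1)^2})/k$. Lemma~\ref{lem:copy}, applied to a random constant field, gives a variable $C_k$ on $\Omega$ which is uniform on $\{k^2+1,\dots,k^2+2k\}$ and satisfies
\begin{equation}\label{eq:constant}
\pr(C_k\circ T_g\ne C_k\text{ for some }g\in K_k)\le\eta_k\;.
\end{equation}
Put $C_0=0$ and $y_0=f_0$. For $k\ge1$, the same lemma gives an observable $y_k$, distributed as $Y_e$ and independent of $(C_{k-1},C_k)$, such that
\begin{equation}\label{eq:copy}
\dtv\Big(\big(C_{k-1},C_k,(y_k\circ T_g)_{g\in K_k}\big),\big(C_{k-1},C_k,Y_{K_k}\big)\Big)\le\eta_k\;,
\end{equation}
where $Y$ is taken independent of the system. For $k\ge0$, define
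\[
A_k=\{\|y_k\|>u_{C_k}\}\;,\qquad A_k'=\{\|y_{k+1}\|>u_{C_k}\}\;,\qquad B_k=A_k\cup A_k'\;.
\]
The pairs $(C_k,y_k)$ and $(C_k,y_{k+1})$ have the same law. Hence there is a measure preserving bijection $\sigma_k:A_k\setminus A_k'\to A_k'\setminus A_k$ such that $C_k\circ\sigma_k=C_k$.

\emph{The observable.} Starting from $f_0$, define
\[
f_{k+1}=\begin{cases}y_{k+1}&\text{on }A_k'\;,\\ f_k\circ\sigma_k&\text{on }A_k\setminus A_k'\;,\\ f_k&\text{outside }B_k\;.\end{cases}
\]
We claim that $f_{k+1}$ has the law of $Y_e$ and that, pointwise,
\begin{equation}\label{eq:agree}
f_{k+1}^{>u}=y_{k+1}^{>u}\quad\text{whenever }u\ge u_{C_k}\;.
\end{equation}
Indeed, $A_k=\{\|f_k\|>u_{C_k}\}$ and $f_k=y_k$ on $A_k$. This is clear for $k=0$, and follows for $k\ge1$ from the induction hypothesis and $C_k>C_{k-1}$. So $f_{k+1}$ is distributed on $A_k'$ as $f_k$ is on $A_k$, and on $A_k\setminus A_k'$ as $f_k$ is on $A_k'\setminus A_k$. Thus $f_{k+1}$ and $f_k$ have the same law. Outside $A_k'$, both $f_{k+1}$ and $y_{k+1}$ have norm at most $u_{C_k}$, which proves \eqref{eq:agree}.

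We have $\sum_{k\ge0}\pr(B_k)\le2\sum_{j\ge0}V(u_j)<\epsilon$. By the Borel--Cantelli lemma, the sequence $f_k$ is almost surely eventually constant. Its limit $f$ has the law of $Y_e$, and $\pr(f\ne f_0)<\epsilon$.

\emph{The error.} Let $u_j\le u<u_{j+1}$, where $k^2\le j<(k+1)^2$ and $k\ge1$. Let $K\subset K(u)$ be nonempty and put $p=\pr(\max_{g\in K}\|Y_g\|>u)$. Then $K\subset K_k\subset K_{k+1}$ and $p\ge V(u_{j+1})$. By \eqref{eq:levels},
\begin{equation}\label{eq:small}
\eta_{k+1}\le\eta_k\le p/k\;,\qquad |K|\,V(u_{j+2})\le p/k\;.
\end{equation}
Define $Z=(y_{k+1}^{>u}\circ T_g)_{g\in K}$ on $\{C_k\le j\}$ and $Z=(y_k^{>u}\circ T_g)_{g\in K}$ on $\{C_k>j\}$. By \eqref{eq:copy} for $k$ and $k+1$, we have $\dtv(Z,Y_K^{>u})\le2p/k$. Consider the following three events.
\begin{enumerate}[(a)]
\item $C_k\circ T_g\ne C_k$ for some $g\in K$. By \eqref{eq:constant}, this has probability at most $p/k$.
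\item For some $g\in K$, the point $T_g\omega$ lies in $B_k\cap\{C_k\ge j+2\}$ or in $\bigcup_{i>k}B_i$. Since $(k+1)^2+1\ge j+2$, these two sets have probabilities at most $2V(u_{j+2})$ and $4V(u_{j+2})$. By \eqref{eq:small}, the event has probability at most $6p/k$.
\item $C_k=j+1$, and $y_k\circ T_g$ or $y_{k+1}\circ T_g$ has norm greater than $u$ for some $g\in K$. By \eqref{eq:copy}, this has probability at most $2p/(2k)+\eta_k+\eta_{k+1}\le3p/k$.
\end{enumerate}
Suppose that none of them occurs. Then $f=f_{k+1}$ at all the points $T_g\omega$, $g\in K$, and $C_k$ takes the value $C_k(\omega)$ at all of them. If $C_k\le j$, then $X_K^{>u}=Z$ by \eqref{eq:agree}. If $C_k>j$, none of these points lies in $B_k$, so $f=f_k$ at all of them. Since $C_{k-1}<j$ everywhere, \eqref{eq:agree} for $k-1$ again gives $X_K^{>u}=Z$. Altogether
\[
\dtv(X_K^{>u},Y_K^{>u})\le12p/k\;,
\]
and \eqref{eq:tv} follows because $k\to\infty$ as $u\to\infty$.

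\emph{The converse.} Suppose that $\pr(T_h\omega=\omega)=c>0$ for some $h\ne e$. With probability at least $c$, any field generated on the system satisfies $X_{hg}=X_g$ for all $g$. Let the $Y_g$ be independent and identically distributed Pareto multiples of $v$. For each $u$, there is almost surely a $g$ such that $Y_{hg}^{>u}\ne Y_g^{>u}$, and the same $g$ works for all smaller thresholds. We can thus choose $K(\cdot)$ so that $K(u)$ contains such a pair $g,hg$ with probability at least $1-c/2$. For $K=K(u)$, the ratio in \eqref{eq:tv} is then at least $c/2$.
\end{proof}

\begin{corollary}
Let $Y$ be a stationary regularly varying time series, and let $b_n$ satisfy $n\pr(\|Y_0\|>b_n)\to1$. On every aperiodic system there is a series $X_h=f\circ T^h$, with the same marginal law and the same tail measure as $Y$, such that for all $\delta>0$
\[
\lim_{n\to\infty}\dtv\big((X_h^{>\delta b_n})_{1\le h\le n},(Y_h^{>\delta b_n})_{1\le h\le n}\big)=0\;.
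\]
In particular, the extremal index of $\|Y\|$ and the limit of the point processes $\sum_{h=1}^n\delta_{(h/n,Y_h/b_n)}$ on $[0,1]\times(\sE\setminus\{0\})$ are shared by $X$ whenever they exist.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:tv} with $K(u)=\{h:|h|\le V(u)^{-2}\}$. The displayed limit holds because $K(\delta b_n)\supset\{1,\dots,n\}$ for large $n$. For a fixed finite $K\ni0$ and $0<\delta<r$, we have $\dtv(X_K^{>\delta u},Y_K^{>\delta u})=o(V(u))$. So the conditional laws of these vectors, given an exceedance of $ru$ at time $0$, are at distance $o(1)$. The truncation moves each coordinate of $X/u$ and $Y/u$ by at most $\delta$. Letting $\delta\to0$ shows that $X$ realizes the tail measure of $Y$.
\end{proof}

\begin{remark}
The window in \eqref{eq:tv} cannot be the whole group. Let $T$ be an irrational rotation and let $Y$ be an i.i.d.\ sequence with $0<V(u)<1$. Then $X^{>u}$ and $Y^{>u}$ are ergodic, and only the first has zero entropy, so their laws are mutually singular.
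\end{remark}

\subsection{Ergodic and mixing realizations on general groups}

Let now $G$ be any countably infinite group. It has \emph{property (T)} if there are a finite set $K$ and $\kappa>0$ such that
\begin{equation}\label{eq:T}
\sum_{s\in K}\|\pi(s)\xi-\xi\|^2\ge\kappa\|\xi\|^2
\end{equation}
for every vector $\xi$ of every unitary representation $\pi$ without nonzero invariant vectors. It has the \emph{Haagerup property} if the constant $1$ is a pointwise limit of positive definite functions which vanish at infinity. Amenable groups and free groups have the Haagerup property, while $\mathrm{SL}_3(\Z)$ has property (T). We use two classical facts. If $G$ does not have property (T), it acts by affine isometries on a real Hilbert space so that the orbit $(b_g)$ of the origin is unbounded \citep[Theorem~2.12.4]{BHV}. If $G$ has the Haagerup property, the action can be chosen so that $\|b_g\|\to\infty$ as $g$ leaves finite sets \citep[Chapter~2]{CCJJV}.

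We say that $\Theta$ \emph{vanishes along} a sequence $(g_n)$ if $\Theta_{hg_nh'}\to0$ in probability for all $h,h'\in G$. A tail measure is \emph{null} if its spectral tail process vanishes along some sequence.

\begin{theorem}\label{thm:groups}
\begin{enumerate}[(i)]
\item A tail measure $\nu$ has an ergodic realization if and only if $\nu$ is null or $G$ does not have property (T). It then has a weakly mixing realization.
\item All tail measures have a mixing realization if and only if $G$ has the Haagerup property.
\item Every free system carries all tail measures if and only if $G$ is amenable.
\end{enumerate}
\end{theorem}

The tail measure with $\Theta_g=v$ for all $g$ is not null, so it has no ergodic realization under property (T). Parts (i) and (ii) are counterparts for tail measures of the dynamical characterizations of these properties by \cite{CW}, \cite{GW} and \citet[Chapter~2]{CCJJV}, from which we borrow the use of Gaussian fields. The next lemma applies the largest particle construction of \citet[Theorem~3.7]{DHS} to the glued measure $\mu$.

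\begin{lemma}\label{lem:poisson}
Under the assumption of Lemma~\ref{lem:glue}, $\nu$ has a realization $X$ such that
\begin{equation}\label{eq:mixing}
\lim_{n\to\infty}\pr(X\in A,\ S_{g_n}X\in A')=\pr(X\in A)\,\pr(X\in A')
\end{equation}
for all Borel sets $A,A'$ and every sequence $(g_n)$ along which all the $\Theta^{(k)}$ vanish.
\end{lemma}

\begin{proof}
Let $\Pi$ be a Poisson process on $\sF$ with the intensity $\mu$ of \eqref{eq:mu}. For each $g$, finitely many points $x$ of $\Pi$ have $x_g\ne0$, and the norms of these values are distinct. Let $X_g$ be the one with the largest norm, or $0$ if there is none. The field $X$ is stationary.

Define $(x\odot y)_g$ to be $x_g$ if $\|x_g\|\ge\|y_g\|$ and $y_g$ otherwise. For $\phi\in\cC$, the Mecke formula and \eqref{eq:glue} give
\begin{align*}
u^\alpha\E[\phi(X/u)]&=u^\alpha\int\E\big[\phi((x\odot X)/u)\ind{\|x_e\|>\|X_e\|}\big]\mu(\rd x)\\
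&=\int_0^\infty\E\big[\phi\big(r\Theta^{[ur]}\odot(X/u)\big)\ind{r\|\Theta_e^{[ur]}\|>\|X_e\|/u}\big]\rho(\rd r)\;,
\end{align*}
with $X$ independent of $\Theta^{[ur]}$. The operation $\odot$ is continuous at each point $(x,0)$, and the integrand is bounded and vanishes for small $r$. So the limit is $\nu(\phi)$, and $X$ realizes $\nu$.

We have $\mu_k(x_e\ne0,x_g\ne0)\le\nu_k(\|x_e\|>1,\|x_g\|>1)=\E[1\wedge\|\Theta_g^{(k)}\|^\alpha]$, and $\sum_k\mu_k(x_e\ne0)\le1$. For finite $K$, let $M_K=\{x:x_K\ne0\}$. By shift invariance and dominated convergence, $\mu(M_K\cap M_{g_nK})\to0$. The vector $X_K$ is a function of the restriction of $\Pi$ to $M_K$. Unless $\Pi$ has a point in $M_K\cap M_{g_nK}$, the vector $X_{g_nK}$ coincides with a function of the restriction to $M_{g_nK}\setminus M_K$, which is independent of $X_K$. This proves \eqref{eq:mixing} for cylinder sets, and by approximation for all Borel sets.
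\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
\emph{Sufficiency.} If \eqref{eq:mixing} holds along one sequence, it also holds for a pair of independent copies of $X$. This pair is then ergodic, so $X$ is weakly mixing. For null $\nu$, it is thus enough to take $\nu_k=\nu$ in Lemma~\ref{lem:poisson}.

Let $(b_g)$ be the orbit of the origin under an affine isometric action. Let $W$ be a centered Gaussian field with $W_e=0$ and $\E[(W_g-W_h)^2]=\|b_g-b_h\|^2$. For each $g$, the field $(W_{gh}-W_g)_{h\in G}$ has the law of $W$. Put $\chi^{k,y}_g=\ind{y<W_g\le y+k}$ and, with coordinatewise products,
\[
\nu_k(A)=\frac1k\int_\R\E\big[\nu\{x:\chi^{k,y}x\in A\setminus\{0\}\}\big]\rd y\;.
\]
The substitution of $y+W_g$ for $y$ shows that $\nu_k$ is invariant under $S_g$. It is a tail measure with spectral tail process $\Theta^{(k)}=\chi^{k,-kU'}\Theta$, where $U'$ is uniform on $(0,1)$ and $U',W,\Theta$ are independent. Hence $\Theta^{(k)}\to\Theta$ almost surely, and
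\[
\pr(\Theta_g^{(k)}\ne0)\le\pr(|W_g|\le k)\le k/\|b_g\|\;.
\]
Since $\|b_{hgh'}\|\ge\|b_g\|-\|b_h\|-\|b_{h'}\|$, all the $\Theta^{(k)}$ vanish along every sequence such that $\|b_{g_n}\|\to\infty$. Lemma~\ref{lem:poisson} now gives a weakly mixing realization if $G$ does not have property (T), and a mixing one if $G$ has the Haagerup property. Sufficiency in (iii) follows from Theorem~\ref{thm:main}.

\emph{Necessity in (i).} Let $G$ have property (T) and let $X$ be an ergodic realization of $\nu$. Let $\mathcal D$ be the linear span of the functions $\phi\circ S_g$, $\phi\in\cC$, $g\in G$. It is a shift-invariant algebra on which \eqref{eq:rv} holds. It is dense in $L^2(\nu)$, because a function orthogonal to it vanishes almost everywhere on each set $\{x_g\ne0\}$. For $\phi\in\mathcal D$, apply \eqref{eq:T} to $\phi(X/u)-\E[\phi(X/u)]$ in the space of centered square integrable functions of $X$. Divide by $V(u)$ and let $u\to\infty$. Since $\E[\phi(X/u)]^2=O(V(u)^2)$, we obtain
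\[
\sum_{s\in K}\nu\big((\phi\circ S_s-\phi)^2\big)\ge\kappa\,\nu(\phi^2)\;.
\]
This extends to $L^2(\nu)$, which therefore has no nonzero invariant vector.

Let $K'\subset G$ be finite and put $A=\{\max_{h\in K'}\|x_h\|>1\}$. The vector of least norm in the closed convex hull of $\{\mathbf 1_A\circ S_g:g\in G\}$ is invariant, hence zero. So $\inf_g\nu(A\cap S_g^{-1}A)=0$. For $h,h'\in K'$, we have $\nu(A\cap S_g^{-1}A)\ge\E[1\wedge\|\Theta_{h^{-1}gh'}\|^\alpha]$. Letting $K'$ increase to $G$, we find a sequence along which $\Theta$ vanishes.

\emph{Necessity in (ii) and (iii).} Let $X$ realize the tail measure with $\Theta_g=v$ for all $g$. Let $\psi_u(g)$ be the correlation between $\ind{\|X_e\|>u}$ and $\ind{\|X_g\|>u}$. The function $\psi_u$ is positive definite and tends to $1$ pointwise as $u\to\infty$. If $X$ is mixing, each $\psi_u$ vanishes at infinity, so $G$ has the Haagerup property. If $X$ is generated on the shift of i.i.d.\ uniform variables, which is a free system, the standardized indicators are almost invariant centered unit vectors of that shift. Such vectors exist only if $G$ is amenable \citep{KT}.
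\end{proof}

\begin{remark}
On a group without the Haagerup property, Lemma~\ref{lem:poisson} gives a mixing realization when $\Theta$ is a limit in distribution of spectral tail processes which tend to zero in probability at infinity. We do not know whether this condition is necessary. Nor do we have an analogue of Theorem~\ref{thm:main} for an arbitrary system of a nonamenable group.
\end{remark}

\appendix

\section{Changing the marginal distribution}

\begin{proposition}\label{prop:marginal}
Let $G$ be any countably infinite group. If a system carries $\nu$, then statement (iii) of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
Let $f$ generate a realization $X$ of $\nu$. Let $V$ and $V_0$ be the tail functions of $\|f\|$ and $\|f_0\|$. Both are regularly varying with index $-\alpha$.

\emph{Reduction to $V\sim V_0$.} Using continuous, strictly decreasing functions equivalent to $V$ and $V_0$, we find an increasing homeomorphism $\psi$ of $[0,\infty)$, regularly varying with index $1$, such that $V_0(\psi(u))\sim V(u)$. Put
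\[
f_1=\frac{\psi(\|f\|)}{\|f\|}f\;,\qquad\Psi_u(y)=\frac{\psi(u\|y\|)}{\psi(u)\|y\|}y\;,
\]
where $0$ is mapped to $0$. Then $f_1/\psi(u)=\Psi_u(f/u)$. If $y_u\to y$, then $\Psi_u(y_u)\to y$. This follows from the uniform convergence theorem for regularly varying functions if $y\ne0$, and from monotonicity if $y=0$. For fixed $r>0$ and large $u$, $\|y\|\le r/2$ implies $\|\Psi_u(y)\|\le r$. Apply the extended continuous mapping theorem conditionally on $\{\|f\|>ru/2\}$. It shows that the field generated by $f_1$ realizes $\nu$. The tail function of $\|f_1\|$ is equivalent to $V_0$, so we may assume that $V\sim V_0$.

\emph{Matching the values.} Let $\nu^e$ be the image of $\nu$ under $x\mapsto x_e$, and put $\mathsf S=\{y\in\sE:1<\|y\|\le2\}$. For $k\ge1$, the metric $d_k(y,y')=\max_{0\le t\le k}d(ty,ty')$ defines the topology of $\sE$, by continuity of the multiplication. By separability, there is a finite family $\mathcal Q_k$ of disjoint $\nu^e$-continuity subsets of $\mathsf S$, each of $d_k$-diameter at most $1/k$, whose union has measure at least $\nu^e(\mathsf S)-1/k$. For each $Q\in\mathcal Q_k$,
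\[
p_{n,Q}:=\min\{\pr(f\in2^nQ),\pr(f_0\in2^nQ)\}=(\nu^e(Q)+o(1))V(2^n)\;.
\]
Hence, if $k(n)\to\infty$ slowly enough,
\begin{equation}\label{eq:matched}
\sum_{Q\in\mathcal Q_{k(n)}}p_{n,Q}=(\nu^e(\mathsf S)+o(1))V(2^n)\;.
\end{equation}
Fix $n_0$ with $V(2^{n_0})<\epsilon/2$. For $n\ge n_0$ and $Q\in\mathcal Q_{k(n)}$, choose sets $A_{n,Q}\subset\{f\in2^nQ\}$ and $A'_{n,Q}\subset\{f_0\in2^nQ\}$ of probability $p_{n,Q}$. Let $A$ and $A'$ be their respective unions. Let $\sigma$ be a measure preserving bijection which maps each $A_{n,Q}$ onto $A'_{n,Q}$, maps $A'\setminus A$ onto $A\setminus A'$, and is the identity elsewhere. Then $\pr(\sigma\omega\ne\omega)<\epsilon$. Put $f'=f_0\circ\sigma$.

\emph{Comparison of the fields.} On $A_{n,Q}$, both $f$ and $f'$ lie in $2^nQ$. By \eqref{eq:matched}, the events $\{f\in2^n\mathsf S\}\setminus A$ and $\{f'\in2^n\mathsf S\}\setminus A$ have probability $o(V(2^n))$. Since $\sum_{n\ge m}V(2^n)=O(V(2^m))$, it follows that for every $\delta>0$
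\[
\pr\big(\{\|f\|\vee\|f'\|>\delta u\}\setminus A\big)=o(V(u))\;.
\]
Fix $M>0$. On $A_{n,Q}$, the distance $d(f/u,f'/u)$ is at most $2\delta$ if $2^{n+1}\le\delta u$. It is at most $1/k(n)\le2\delta$ if $\delta u/2<2^n\le Mu$ and $u$ is large. The sets $A_{n,Q}$ with $2^n>Mu$ have total probability at most $V(Mu)\sim M^{-\alpha}V(u)$. As $M$ is arbitrary,
\[
\pr\big(d(f/u,f'/u)>2\delta\big)=o(V(u))\;,\qquad\delta>0\;.
\]
Let $X'$ be generated by $f'$ and let $r>0$. Conditionally on $\{\|f\|>ru/2\}$, each distance $d(X_g/u,X_g'/u)$ tends to zero in probability, so $X'/u$ has the same limit law as $X/u$. Moreover, $\pr(\|f\|\le ru/2,\ \|f'\|>ru)=o(V(u))$. Thus $X'$ satisfies \eqref{eq:rv}.
\end{proof}

\section{Lemmas for the proofs of Theorems \ref{thm:main} and \ref{thm:tv}}

\begin{lemma}\label{lem:towers}
Consider any system. For $j\ge1$, let $H_j\in\Sigma$ and let $K_j\subset G$ be finite and nonempty. There are sets $D_j$ of positive probability with the following properties. If $g,g'\in K_j$ and $H_jg=H_jg'$, then $T_g=T_{g'}$ on $D_j$. If $g\in K_j$ and $g'\in K_i$, then $T_gD_j\cap T_{g'}D_i=\emptyset$ unless $i=j$ and $H_jg=H_jg'$.
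\end{lemma}

\begin{proof}
Fix $j$. The event $\{\St\cap K_jK_j^{-1}=H_j\cap K_jK_j^{-1}\}$ has positive probability. On this event, for $g,g'\in K_j$, we have $T_g\omega=T_{g'}\omega$ if and only if $H_jg=H_jg'$. Identify $\Omega$ with a Borel subset of $[0,1)$. The distinct points among the $T_g\omega$, $g\in K_j$, lie in disjoint dyadic intervals. There are countably many possible assignments of such intervals, so one of them works on a set $D_j'$ of positive probability. This set and all its subsets have the required properties for $i=j$.

Shrink the sets $D_j'$ successively so that $|K_j|\sum_{i>j}|K_i|\pr(D_i')<\pr(D_j')$ for all $j$. Remove from $D_j'$ every $\omega$ such that $T_g\omega\in T_{g'}D_i'$ for some $g\in K_j$, $i>j$ and $g'\in K_i$. The remaining sets $D_j$ have positive probability and satisfy all the conditions.
\end{proof}

The last lemma rests on the Rokhlin lemma of \cite{OW}, in the following form; see also \cite{CJKMST}. Consider a free system of an amenable group, a finite set $K\subset G$ and $\eta>0$. There are finite sets $\Lambda_1,\dots,\Lambda_m\subset G$ and measurable sets $D_1,\dots,D_m$ such that the levels $T_gD_i$, $1\le i\le m$, $g\in\Lambda_i$, are disjoint and have total probability at least $1-\eta$, and such that $gK\subset\Lambda_i$ for a proportion at least $1-\eta$ of the elements $g$ of each $\Lambda_i$. For $G=\Z$, this is the classical lemma, with $m=1$ and $\Lambda_1$ a long interval.

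\begin{lemma}\label{lem:copy}
Consider a free system of an amenable group and a random variable $C$ on it with finitely many values. Let $Y$ be a stationary field with values in a standard Borel space, independent of the system. For every finite $K\subset G$ and $\eta>0$, there is a measurable map $y$ on $\Omega$, distributed as $Y_e$ and independent of $C$, such that
\[
\dtv\big((C,(y\circ T_g)_{g\in K}),(C,Y_K)\big)\le\eta\;.
\]
\end{lemma}

\begin{proof}
Apply the Rokhlin lemma with $\eta/2$. Split the sets $D_i$ so that $C$ is constant on every level, and discard the null pieces. Choose a map $\zeta_i$ on $D_i$ whose law under $\pr(\cdot\mid D_i)$ is that of $Y_{\Lambda_i}$. Put $y(T_g\omega)=\zeta_i(\omega)_g$ for $\omega\in D_i$ and $g\in\Lambda_i$. On the part of each set $\{C=c\}$ which is outside the levels, let $y$ have the conditional law of $Y_e$.

We now have a partition of $\Omega$ such that, on each piece, $C$ is constant and $y$ has the law of $Y_e$. So $y$ has this law and is independent of $C$. Conditionally on a level $T_gD_i$ with $gK\subset\Lambda_i$, the vector $(y\circ T_s)_{s\in K}$ has the law of $(Y_{gs})_{s\in K}$, which is that of $Y_K$. These levels have total probability at least $1-\eta$.
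\end{proof}

\end{document}
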